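\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\begin{document}

\title{\bf Runaway oscillations in Bianchi IX cosmology with a phantom field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time behavior of a Bianchi IX Universe with a massless phantom field. Numerical work and the Mixmaster map suggest that its volume oscillates between finite bounds and that no singularity forms. We derive, with error estimates, a map for a complete cycle of a nearly axisymmetric solution. Iterating it, we prove that there are triaxial solutions whose volume maxima tend to infinity and whose minima tend to zero. They exist for infinite cosmic time, but contain a timelike curve of finite generalized affine length along which the scalar curvature is unbounded. Such solutions form a set of full Hausdorff dimension near every axisymmetric solution.
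\end{abstract}

\section{Introduction}

The collapse of a Bianchi IX Universe is one of the best studied regimes in relativistic cosmology. In vacuum it proceeds through an infinite sequence of Kasner epochs \cite{BKL,Misner}, while an ordinary massless scalar field terminates this sequence \cite{BK}. Rigorous results on both cases can be found in \cite{Ringstrom}. In either case the volume reaches zero in a finite time.

Negative energy changes the picture. Volume oscillations were seen in simulations of the Mixmaster equations with a nonzero value of their first integral \cite{RJ}, and many unstable periodic orbits were later found numerically \cite{CRR}. The same equations describe a massless phantom field. In that setting Volkov \cite{Volkov} observed an apparently endless sequence of bounces, with the volume confined between finite bounds and with bounded curvature. Growing cycles have been obtained in a related model by injecting entropy at each bounce \cite{BG}.

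The closest work to ours is that of Awad, Chirkov, Golovnev and Toporensky \cite{ACGT}. They explained a single volume bounce in two approximations: the Mixmaster map with a Kasner index below $-1/2$, and small oscillations of two almost equal scale factors. The second approximation ends when the third scale factor has grown, and neither covers the recollapse. They also took the volume to oscillate between finite values, and left the absence of a singularity as a conjecture.

The axisymmetric, or locally rotationally symmetric (LRS), solutions do not oscillate. However, they form only a two-parameter family in the four-dimensional space of solutions, so the question concerns the remaining, triaxial, ones. We show that near every LRS solution there is a set of triaxial solutions of Hausdorff dimension four whose volume obeys
$$\liminf_{t\to\infty}V=0,\qquad \limsup_{t\to\infty}V=\infty .$$
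These solutions have a scalar polynomial curvature singularity in the sense of Hawking and Ellis \cite{HE}. Hence the conjecture is false if the absence of a singularity means either bounded curvature or b-completeness. Its weaker reading as causal geodesic completeness is not contradicted. As Geroch's example \cite{Geroch} shows, geodesic completeness need not extend to other curves.

The adiabatic treatment of two almost equal scale factors goes back to \cite{BKL,Misner}. The coding of solutions by a rapidly varying phase is modeled on the work of Sitnikov and Alekseev in celestial mechanics, see \cite{Moser}. All estimates below are derived for the exact field equations.

The plan is the following. Sec.2 introduces variables adapted to nearly LRS solutions. In Sec.3 we follow one complete cycle. In Sec.4 we iterate the result and construct the singular solutions, and in Sec.5 we find the dimension of the set they form.

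\section{Bianchi IX Cosmology near Axial Symmetry}

\subsection{Field Equations}

We take the metric
$$ds^2=-dt^2+a^2(\omega^1)^2+b^2(\omega^2)^2+c^2(\omega^3)^2,\qquad d\omega^i=\tfrac12\epsilon^{ijk}\omega^j\wedge\omega^k,$$
and normalize the phantom field as in \cite{ACGT}, so that $R_{\mu\nu}=-\frac12\partial_\mu\phi\,\partial_\nu\phi$. Let $a=e^\alpha$, $b=e^\beta$, $c=e^\gamma$, $V=abc$ and $dt=V\,d\tau$. With primes for $d/d\tau$, the equations are $\phi'=\tilde q={\rm const}\neq0$,
$$2\alpha''=(b^2-c^2)^2-a^4\quad\text{and its cyclic permutations,}$$
$$4(\alpha'\beta'+\beta'\gamma'+\gamma'\alpha')=a^4+b^4+c^4-2(a^2b^2+b^2c^2+c^2a^2)-\tilde q^2 .$$
A constant rescaling of the metric makes $\tilde q^2=1$. The scalar curvature is then
\begin{equation}\label{R}
R=\frac1{2V^2}.
\end{equation}

We will use the variables
$$x=ab=e^u,\qquad y=c^2=e^v,\qquad z=xy=e^w,\qquad k=u',\qquad \chi=\alpha-\beta,$$
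$$P=a^2-b^2=2x\sinh\chi,\qquad \nu=(a-b)^2,\qquad {\cal E}=\chi'^2+P^2 .$$
The equations and the constraint become
\begin{equation}\label{eqs}
v''=P^2-y^2,\qquad k'=y^2-2z-y\nu,\qquad \chi''=-2x^2\sinh2\chi+2z\sinh\chi,
\end{equation}
\begin{equation}\label{con}
k^2+2kv'={\cal E}-1+y^2-4z-2y\nu .
\end{equation}

\subsection{The LRS Solutions}

Define $A,B>0$ and $s,r$ by
\begin{equation}\label{ABdef}
y=\frac A{\cosh s},\qquad v'=-A\tanh s,\qquad z=\frac{B^2}{4\cosh^2r},\qquad w'=-B\tanh r .
\end{equation}
Then (\ref{eqs}) and (\ref{con}) give
\begin{equation}\label{AB}
A'=-P^2\tanh s,\quad s'=A-\frac{P^2}A,\quad B'=-(P^2-y\nu)\tanh r,\quad r'=\frac B2-\frac{P^2-y\nu}B,
\end{equation}
\begin{equation}\label{ABcon}
A^2-B^2=1-{\cal E}+2y\nu .
\end{equation}
By the {\it free motion} we mean (\ref{AB}) without the terms containing $P$ and $\nu$: then $A,B$ are constant and $s,r$ are linear in $\tau$. The LRS solutions $\chi\equiv0$ are the free motions with $A^2-B^2=1$. They are the phantom analogs of Taub's solution \cite{Taub}.

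We call a moment with $v'=0$ and $y\geq1/2$ a {\it peak}. An LRS solution has exactly one peak, the maximum of $c$. Nearby solutions have a nearby peak, which we place at $\tau=0$. They are labeled by the values of $(w,w',\chi,\chi')$ at that moment, since the constraint determines $y$. We denote this four-dimensional space of data by $\Sigma$.

\subsection{Action and Phase}

For $\chi\not\equiv0$ we have ${\cal E}>0$ at all times. We may therefore define an action $J=e^j={\cal E}/x$ and a continuous phase $\psi$ by
$$P=\sqrt{Jx}\,\sin\psi,\qquad \chi'=\sqrt{Jx}\,\cos\psi .$$
Note that
\begin{equation}\label{nu}
\nu=\sqrt{4x^2+Jx\sin^2\psi}-2x\leq\frac{P^2}{4x}\leq\frac J4,\qquad \sinh^2\chi\leq\frac J{4x}.
\end{equation}
From $P'=kP+(2x+\nu)\chi'$ and $\chi''=-(2x+\nu-y)P$ we get
\begin{equation}\label{polar}
j'=-k\cos2\psi+y\sin2\psi,\qquad \psi'=2x+\rho,\qquad \rho\equiv\nu+\frac k2\sin2\psi-y\sin^2\psi .
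\end{equation}
The zeros of $a-b$ are the moments with $\psi\in\pi\mathbb Z$, and $\psi'=2x>0$ at each of them.

The term $k\cos2\psi$ in $j'$ is removed by passing to
\begin{equation}\label{I}
I=j+\frac{k\sin2\psi}{4x},\qquad I'=\frac{(4z+k'-k^2)\sin2\psi+2k\rho\cos2\psi}{4x}.
\end{equation}
Hence, with an absolute constant $C$,
\begin{equation}\label{adiab}
|I'|\leq C\left(y+\frac{k^2+y^2+J^2}x\right).
\end{equation}

\section{One cycle}

Fix $0<\kappa_*<1$ and $C_0>0$. At a moment $\tau_0$ put
$$\ell=-\ln J,\qquad \kappa=k,\qquad \theta=-2\kappa^2v,\qquad \lambda=\ell^{3/4}.$$
We call this moment an {\it entry} if $\ell$ is sufficiently large and
\begin{equation}\label{entry}
e^{-\ell^{2/3}}\leq\kappa\leq\kappa_*,\qquad \frac\kappa2\leq x\leq e^{C_0\lambda},\qquad \max(y,z)<e^{-\lambda},\qquad \theta\leq2\ell .
\end{equation}
For small $\kappa$ this is a Kasner epoch with two negative indices, $p_1\approx p_2\approx-2\kappa^2/(1-3\kappa^2)$, which is the situation considered in Sec.3.2 of \cite{ACGT}.

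The threshold for $\ell$ and all constants in this section depend only on $\kappa_*$ and $C_0$. We write $f\asymp g$ for $C^{-1}g\leq f\leq Cg$. The symbol $\Pi$ denotes a bound of the form $\exp(C\ell^{2/3})$, where $C$ may change from line to line. Thus $\Pi$ absorbs fixed powers of $\ell$ and $1/\kappa$, while $\Pi e^{-\lambda/2}$ is small.

Each of the three stages below is treated by a continuity argument. We follow the solution as long as certain strict inequalities hold, and determine which of them can fail first. The estimates bound all variables, so the solution exists throughout.

\subsection{Stage i: the bounce}

Let $[\tau_0,\tau_1)$ be the maximal interval on which
$$\max(y,z)<e^{-\lambda},\qquad J<\kappa,\qquad |k-\kappa|<\kappa/2,\qquad u<2\ell .$$
A subscript 1 will mark values at $\tau_1$. The length of the interval is at most $C\ell/\kappa$, and $|k'|\leq Ce^{-\lambda}$. Therefore $k=\kappa(1+O(e^{-\lambda/2}))$.

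By (\ref{adiab}), $|I'|\leq C(e^{-\lambda}+\kappa^2/x)$. Since $\int_\tau^{\tau_1}\kappa^2x^{-1}d\tau\leq2\kappa/x(\tau)$, we obtain
$$j=j_1+O(\kappa/x+e^{-\lambda/2}).$$
In particular $J\asymp e^{-\ell}$, so the second and third inequalities cannot fail. We also get ${\cal E}=J_1x(1+O(e^{-\lambda/2}))+O(J_1)$.

The constraint (\ref{con}) now reads
\begin{equation}\label{con1}
2kv'={\cal E}-1-k^2+O(e^{-\lambda}),\qquad 2kw'={\cal E}-1+k^2+O(e^{-\lambda}).
\end{equation}
Integrating the first relation with respect to $u$, from $u(\tau_0)=O(\lambda)$, gives
\begin{equation}\label{v1}
2\kappa^2v=-\theta-(1+\kappa^2)u+J_1x\,\bigl(1+O(e^{-\lambda/2})\bigr)+O(\lambda).
\end{equation}
As $v<0$, this implies $J_1x\leq C\ell$, and hence $u\leq\ell+C\ln\ell$. So the stage ends with $\max(y,z)=e^{-\lambda}$.

At that moment $v'\geq0$ or $w'\geq0$, and (\ref{con1}) gives ${\cal E}_1\geq(1-\kappa_*^2)/2$. Thus $u_1=\ell+O(\ln\ell)$, so $z_1>y_1$ and $v_1=-u_1-\lambda$. Substituting in (\ref{v1}), we find
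$${\cal E}_1=L+O(\lambda),\qquad L\equiv\theta+(1-\kappa^2)\ell\asymp\ell,\qquad x_1\asymp\ell e^\ell .$$
Put $G=L/(2\kappa)$, so that $\ell/C\leq G\leq\Pi$. By (\ref{con1}) and (\ref{ABdef}),
\begin{equation}\label{end1}
A_1,\,B_1=G\bigl(1+O(\ell^{-1/4})\bigr),\qquad s_1=-\ell+O(\lambda),\qquad -\lambda<r_1<0 .
\end{equation}

For $\ln V=u+v/2$, formula (\ref{v1}) gives
$$4\kappa^2\ln V=-\theta-(1-3\kappa^2)u+J_1x+O(\lambda).$$
The term $J_1x$ is positive, and it is negligible for $u\leq\ell-\lambda$. With $f_+=\max(f,0)$, the least volume $V^-$ of this stage therefore satisfies
\begin{equation}\label{Vmin}
4\kappa^2\ln V^-=-\theta-(1-3\kappa^2)_+\,\ell+O(\lambda).
\end{equation}

\subsection{Stage ii: the recollapse}

Let $[\tau_1,\tau_2)$ be the maximal interval on which
$$x>G,\qquad J<1,\qquad |A-G|<G/100,\qquad |B-G|<G/100 .$$
Here $|k|\leq A+B\leq3G$ and $y=z/x\leq B^2/(4G)<A/3<x$. Hence $s$ stays negative, $v'\geq0.9\,G$, and $k'=y(y-2x-\nu)<0$. Since $v$ starts at $-\ell+O(\lambda)$ and stays below $\ln G$,
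$$\tau_2-\tau_1\leq2\ell/G\leq C\kappa,\qquad \int y\,d\tau\leq C .$$
From $k\leq k_1\leq2\kappa$ we get $x\leq Cx_1$. The function $1/x$ has at most two intervals of monotonicity and is less than $1/G$, so
$$\int\frac{k^2}x\,d\tau\leq3G\int|(1/x)'|\,d\tau\leq6 .$$
Now (\ref{I}) and (\ref{adiab}) show that $J\asymp e^{-\ell}$ in this stage too. With (\ref{nu}) it follows that $0\leq P^2-y\nu\leq P^2\leq Jx\leq C\ell$.

By (\ref{AB}), $r'\geq G/3$, so $r$ is positive after a time $O(\lambda/G)$. From then on $k=w'-v'\leq-0.9\,G$. Consequently
\begin{equation}\label{intx}
\int x\,d\tau\leq\frac{Cx_1\lambda}G,\qquad \int P^2d\tau\leq\frac{C\ell\lambda}G\leq CG\ell^{-1/4}.
\end{equation}
Thus $A,B=G(1+O(\ell^{-1/4}))$ throughout, and the stage ends with $x=G$.

Integrating $(2r-s)'=O(G\ell^{-1/4})$ from (\ref{end1}), and using (\ref{ABdef}), we obtain
\begin{equation}\label{rs}
2r-s=\ell+O(\lambda),\qquad u=|s|-2r+O(\lambda).
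\end{equation}
At $\tau_2$ we have $u=O(\lambda)$, so both $-s_2$ and $2r_2$ equal $\ell/2+O(\lambda)$. Since $y$ increases, $y\leq e^{-\ell/3}$ during the whole stage.

While $r\leq0$ we have $w=O(\lambda)$ and $u=\ell+O(\lambda)$. For $r\geq0$ the volume decreases, because
\begin{equation}\label{Vdot}
(\ln V)'=-B\tanh r+\tfrac12A\tanh s .
\end{equation}
In Stage i we had $V^2=xz\leq x_1z_1$. So the greatest volume $V^+$ is attained in Stage ii with $r\leq0$, and
\begin{equation}\label{Vmax}
\ln V^+=\ell/2+O(\lambda).
\end{equation}

\subsection{Stage iii: the peak}

By (\ref{ABcon}), $A_2^2-B_2^2=1+O(Ge^{-\ell})$. Therefore
$$\mu\equiv A_2-B_2=\frac{1+O(\ell^{-1/4})}{2G}.$$
The positive sign of $\mu$ is due to the phantom. It is what makes $ab$ grow again.

Consider first the free motion starting from the values at $\tau_2$. For it $x\asymp Ge^{|s|-2r}$. The exponent falls at the rate $A_2+B_2$ until $s=0$, where it equals $-\ell+O(\lambda)$, and then rises at the rate $\mu$. Let $\tau_3$ be the first moment with $s>0$ at which the free motion has $x=\mu$. Then $\tau_3-\tau_2\leq\Pi$.

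Follow the true solution on $[\tau_2,\tau_3]$ as long as $|\chi|<e^{-\ell/4}$ and $(A,s,B,r)$ is at a distance less than 1 from the free motion. Then $P^2$ and $y\nu$ are at most $\Pi e^{-\ell/2}$, so by (\ref{AB}) the distance is in fact less than $e^{-\ell/3}$. In particular $s'>0$ and $z\leq e^{-\ell/3}$, and
\begin{equation}\label{x3}
x\asymp Ge^{-(A_2+B_2)(\tau-\tau_2)}\quad(s\leq0),\qquad x\asymp\mu e^{-\mu(\tau_3-\tau)}\quad(s\geq0).
\end{equation}

The last equation (\ref{eqs}) has the form
\begin{equation}\label{lin}
\chi''=-\Omega(\tau)\chi,\qquad |\Omega|\leq C(x^2+z).
\end{equation}
Use the time $\sigma=G(\tau-\tau_2)$ for $s\leq0$, and $\sigma=\mu(\tau_3-\tau)$ for $s\geq0$. In both cases (\ref{x3}) turns (\ref{lin}) into $\chi_{,\sigma\sigma}=-F\chi$ with $\int(1+\sigma)^2|F|\,d\sigma\leq C$. The vector ${\bf Q}=(\chi-\sigma\chi_{,\sigma},\ \chi_{,\sigma})$ obeys
$$|{\bf Q}_{,\sigma}|\leq(1+\sigma)^2|F|\,|{\bf Q}|,$$
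so its length changes only by a bounded factor in either part.

It follows that the propagator of any equation of the form (\ref{lin}), between any two moments of this stage, has norm at most $\Pi$. Hence $|\chi|+|\chi'|\leq\Pi e^{-\ell/2}$, and our assumptions persist up to $\tau_3$.

The stage contains exactly one peak $\tau_*$, where $s=0$ and $y=A$. It divides the stage into parts of lengths
$$T_-=\tau_*-\tau_2\asymp\ell/G,\qquad T_+=\tau_3-\tau_*=(\ell+O(\lambda))/\mu .$$
Relations (\ref{rs}) remain valid up to $\tau_*$, and by (\ref{Vdot}) the volume decreases during the whole stage.

At the two ends $\sigma=0$, so $J(\tau_2)\asymp G|{\bf Q}|^2$ and $J(\tau_3)\asymp\mu|{\bf Q}|^2$. In terms of the values $\chi_*,\chi_*'$ at the peak, this gives
\begin{equation}\label{forms}
J(\tau_2)\asymp G(\chi_*-T_-\chi_*')^2+\frac{\chi_*'^2}G,\qquad J(\tau_3)\asymp\mu(\chi_*+T_+\chi_*')^2+\frac{\chi_*'^2}\mu .
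\end{equation}
Both quadratic forms have determinant 1 and coefficients bounded by a power of $1/\mu$. So $J(\tau_3)/J(\tau_2)$ lies between $\mu^{C}$ and $\mu^{-C}$. This ratio is $\asymp\mu^2$ if $\chi_*'=0$, and $\asymp\mu^{-2}$ if $\chi_*=0$.

Finally, at $\tau_3$ we have
$$k=A\tanh s-B\tanh r=\mu+O(e^{-\ell/4}),\qquad x=\mu\bigl(1+O(e^{-\ell/4})\bigr),\qquad v=-A_2T_++O(\lambda).$$

\subsection{Summary}

Let $\hat\ell,\hat\kappa,\hat\theta$ be the values of $\ell,\kappa,\theta$ computed at $\tau_3$. We have proved that every entry is followed by a bounce (\ref{Vmin}), a recollapse (\ref{Vmax}) and exactly one peak, after which the parameters are given by the {\bf cycle map}
\begin{equation}\label{map}
\hat\kappa=\frac{\kappa\,\bigl(1+O(\ell^{-1/4})\bigr)}{\theta+(1-\kappa^2)\ell},\qquad \hat\theta=\ell+O(\ell^{3/4}),\qquad \hat\ell=\ell+O\Bigl(\ln\frac1{\hat\kappa}\Bigr).
\end{equation}
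The moment $\tau_3$ is again an entry, provided that $\hat\ell$ is above the threshold and $\ln(1/\hat\kappa)\leq\hat\ell^{\,2/3}$. The change of $\ell$ depends on the phase at the peak:
\begin{equation}\label{kick}
\hat\ell-\ell=\begin{cases}+2\ln(1/\hat\kappa)+O(1)&\text{if }\cos\psi(\tau_*)=0,\\ -2\ln(1/\hat\kappa)+O(1)&\text{if }\sin\psi(\tau_*)=0.\end{cases}
\end{equation}

In all three stages $|\chi|\leq\Pi e^{-\ell/2}$ and $\int|\rho|\,d\tau\leq\Pi$. Stage i contributes $\asymp x_1/\kappa$ to $\int x\,d\tau$, and by (\ref{intx}) and (\ref{x3}) the other stages contribute less. Hence (\ref{polar}) gives
\begin{equation}\label{phase}
\psi(\tau_*)-\psi(\tau_0)\asymp\frac{\ell e^\ell}\kappa,\qquad |\psi(\tau_3)-\psi(\tau_*)|\leq\Pi .
\end{equation}

Thus $\kappa$ drops by a large factor in each cycle, whatever the phase is, and by (\ref{Vmin}) the next bounce is much deeper. The phase decides whether the solution moves toward axial symmetry or away from it.

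\section{Growing volume oscillations}

We number the peaks from the one at $\tau=0$, which is the zeroth. The $n$-th {\it cycle} is the interval between peaks $n-1$ and $n$. Let $V_n^+$ be the greatest volume in this cycle, and $V_n^-$ the least volume in the part of the cycle preceding it.

\subsection{All nearly LRS solutions}

Fix an LRS point of $\Sigma$ with parameters $A_0,B_0$, and put $\kappa_0=A_0-B_0\in(0,1)$. Take nearby data with $\varepsilon=(\chi^2+\chi'^2)^{1/2}>0$, and let $m=2\ln(1/\varepsilon)$ and $\tau_0=2m^{3/4}/B_0$. From now on constants may depend on the LRS point.

We check that $\tau_0$ is an entry. Follow the solution on $[0,\tau_0]$ as long as $J<e^{-m/2}$ and its distance from the free motion is less than $e^{-m/10}$. Then $|k|+y\leq C$, so $u=O(m^{3/4})$ and, by (\ref{polar}), $j=-m+O(m^{3/4})$. Hence $P^2$ and $y\nu$ are less than $e^{-m/2}$, and by (\ref{AB}) neither inequality can fail. As the data tend to the LRS point, we thus have at $\tau_0$
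$$\ell\sim m,\qquad\kappa\to\kappa_0,\qquad u\sim\kappa_0\tau_0,\qquad v\sim-A_0\tau_0,\qquad w\sim-B_0\tau_0 .$$
These values satisfy (\ref{entry}) with $\kappa_*=(1+\kappa_0)/2$ and $C_0=3/B_0$. Moreover $\theta=O(\lambda)$, and on $(0,\tau_0]$ there is no peak and $\ln V=O(\lambda)$.

The map (\ref{map}) can now be applied any fixed number of times. Let $\ell_n,\kappa_n,\theta_n$ be the parameters at the entry in the $n$-th cycle. Using $1/\kappa_0-\kappa_0=2B_0$, we find for $n\geq2$
$$\ell_n\sim\theta_n\sim m,\qquad 1/\kappa_n\sim B_0(2m)^{n-1}.$$
For $n\geq2$ the volume is less than 1 and decreases between peak $n-1$ and the entry. So $V_n^\pm$ are given by (\ref{Vmin}) and (\ref{Vmax}), and we arrive at the following statement.

\medskip\noindent{\bf Result 1.} {\it For any fixed $n$, every triaxial solution close enough to the given LRS solution performs at least $n$ cycles. As its data tend to the LRS point,
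$$\ln V_n^+\sim\ln\frac1\varepsilon,\qquad \frac{\ln V_1^-}{\ln\varepsilon}\to\frac{(1-3\kappa_0^2)_+}{2\kappa_0^2},\qquad \ln V_n^-\sim-\frac{B_0^2}4\Bigl(4\ln\frac1\varepsilon\Bigr)^{2n-1}\quad(n\geq2).$$}

\subsection{Runaway solutions}

To continue for infinitely many cycles we must control the phases. By a {\it ray} we mean a segment in $\Sigma$ with fixed $w,w'$ and with
$$(\chi,\chi')=\varepsilon(\cos\vartheta,\sin\vartheta),\qquad0<\varepsilon<\varepsilon_0,$$
where $|\vartheta|<\pi/2$ is fixed and $\varepsilon_0>0$ may be arbitrarily small. For a sequence of integers $N_n\geq3$ put
$$h_n=\ln N_n,\qquad K_n=\sum_{i\leq n}\ln h_i,\qquad Z_n=\sum_{i\leq n}N_i .$$

\medskip\noindent{\bf Result 2.} {\it Fix a ray. Suppose that $N_1$ is sufficiently large and that for all $n$
\begin{equation}\label{adm}
0\leq h_{n+1}-h_n\leq K_n\leq h_n^{3/5}.
\end{equation}
Then the ray contains a solution with infinitely many cycles, for which $a-b$ has exactly $N_n$ zeros in the $n$-th cycle. For this solution $a/b\to1$ and, as $n\to\infty$,
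\begin{equation}\label{law}
\ln V_n^+\sim\frac{h_n}2\to\infty,\qquad \ln\ln\frac1{V_n^-}\sim2K_n\to\infty .
\end{equation}}

We call these solutions {\it runaway}. To construct them, take $\psi(0)\in(0,\pi)$ and let $\Psi_n$ be the value of $\psi$ at the $n$-th peak. Wherever Sec.3 describes the first $n$ cycles, each peak is a simple zero of $v'$ with $y>1$. Hence $\Psi_n$ depends smoothly on $\varepsilon$ there.

We build nested closed intervals $\Delta_n$ of the ray with three properties:
\begin{itemize}
\item[(a)] on $\Delta_n$, the first $n$ cycles contain entries and are described by Sec.3;
\item[(b)] $\pi Z_i<\Psi_i<\pi(Z_i+1)$ on $\Delta_n$ for all $i<n$;
\item[(c)] $\Psi_n$ maps $\Delta_n$ onto $[\pi Z_n,\pi(Z_n+1)]$.
\end{itemize}
The phase gained before the first entry is at most $e^{C\lambda}$ in modulus. By (\ref{phase}), $\Psi_1\to\infty$ as $\varepsilon\to0$, so $\Delta_1$ exists for every large $N_1$.

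Suppose that $\Delta_n$ is given. On it $\Psi_i-\Psi_{i-1}\asymp N_i$ for $i\leq n$, and (\ref{phase}) yields
\begin{equation}\label{hl}
h_i=\ell_i+\ln(\ell_i/\kappa_i)+O(1)=\ell_i+O(\ell_i^{2/3}).
\end{equation}
By (\ref{map}), $\ln(\kappa_i/\kappa_{i+1})=\ln h_i+O(1)$. Therefore
\begin{equation}\label{kK}
\ln(1/\kappa_{n+1})=K_n+O(n).
\end{equation}
The constants here do not depend on $n$, and $K_n\geq n\ln h_1$. For large $N_1$ the term $O(n)$ is thus a small fraction of $K_n$, uniformly in $n$. It follows that $\ell_{n+1}=h_n+O(h_n^{2/3})$ and
$$\ln(1/\kappa_{n+1})\leq2h_n^{3/5}\leq\ell_{n+1}^{2/3}.$$
So the next cycle contains an entry, for every point of $\Delta_n$.

Put $H=\ln(\Psi_{n+1}-\Psi_n)$. From (\ref{phase}) and (\ref{hl}),
$$H=h_n+(\ell_{n+1}-\ell_n)+\ln h_n+O(1).$$
We now use (\ref{kick}), (\ref{kK}), (\ref{adm}) and $\ln h_n\leq K_n$. At every point of $\Delta_n$ with $\sin\Psi_n=0$,
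$$H\leq h_n-K_n+O(n)\leq h_{n+1}-10,\qquad\text{so}\qquad\Psi_{n+1}<\pi Z_{n+1}.$$
At every point with $\cos\Psi_n=0$,
$$H\geq h_n+2K_n-O(n)\geq h_{n+1}+10,\qquad\text{so}\qquad\Psi_{n+1}>\pi(Z_{n+1}+1).$$
By (c), points of both kinds exist. Between two such points there is a closed interval $\Delta_{n+1}$ which $\Psi_{n+1}$ maps onto $[\pi Z_{n+1},\pi(Z_{n+1}+1)]$. It contains no point of the first kind, which gives (b) for $i=n$. This completes the induction.

Any point of $\bigcap_n\Delta_n$ has the required numbers of zeros, since $\psi$ crosses multiples of $\pi$ only upward. By (\ref{adm}), $h_n\geq K_n\geq n$. Hence $\ell_n\sim h_n\to\infty$ and $\chi\to0$, and the first formula (\ref{law}) follows from (\ref{Vmax}). From (\ref{Vmin}) and (\ref{kK}),
$$\ln\ln(1/V_n^-)=2K_n-\ln h_n+O(n).$$
Here $n=o(K_n)$ because $h_n\to\infty$, and $\ln h_n=o(K_n)$ because $h_n\leq h_1+nK_n$. This proves Result 2.

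For example, if $M$ is large, (\ref{adm}) holds for every sequence with
\begin{equation}\label{ex}
Me^{n^2}\leq N_n\leq2Me^{n^2}.
\end{equation}
Indeed, $0<h_{n+1}-h_n\leq2n+2\leq n\ln h_1\leq K_n\leq h_n^{1/2}\ln h_n$. For these solutions
$$\ln V_n^+\sim\frac{n^2}2,\qquad \ln\ln\frac1{V_n^-}\sim4n\ln n .$$
On a ray with $w'=\chi'=0$ the metric is even in $\tau$, and the runaway takes place in both directions of time.

\subsection{The singularity}

A runaway solution exists for infinite cosmic time, and its causal geodesics are future complete. To see this, consider the part $0\leq r\leq1$ of Stage ii, where $c<1<a,b$. The Killing vectors conserve the sum of squares of the components of the geodesic momentum in the basis $\omega^i$. The affine parameter therefore increases there by at least a constant times $\int c\,dt=\int z\,d\tau\asymp G$, and this happens in every cycle.

Other curves behave differently. Recall that the generalized affine length of a curve is the integral of the Euclidean norm of the components of its tangent in a parallel frame. An inextendible half-curve of finite length is called b-incomplete \cite{Schmidt}. It defines a scalar polynomial curvature singularity if some polynomial curvature invariant is unbounded along it (\cite{HE}, Sec.8.1).

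\medskip\noindent{\bf Result 3.} {\it Every runaway solution contains a smooth, future-inextendible, b-incomplete timelike curve along which $R$ is unbounded.}\medskip

We use the boost acquired by a frame under parallel transport, an effect familiar from the b-boundary of Friedmann models \cite{Bosshard,Johnson}. Let $e_0=\partial_t$, and let $e_3$ be the unit vector along the $c$-axis. The null vectors $n_\pm=e_0\pm e_3$ satisfy
$$\nabla_{e_0}n_\pm=0,\qquad \nabla_{e_3}n_\pm=\pm\frac1c\frac{dc}{dt}\,n_\pm .$$
Take a curve parametrized by $t$, with tangent $(1-\eta)n_++\eta\,n_-$, where $0\leq\eta(\tau)\leq1$. The vectors $e^\zeta c^{-1}n_+$ and $e^{-\zeta}c\,n_-$ are parallel along it if
$$\zeta'=\eta v',\qquad\zeta(0)=0 .$$
Since $dt=xc\,d\tau$, its generalized affine length is at most
\begin{equation}\label{len}
\sqrt2\int_0^\infty\bigl(ze^{-\zeta}+\eta\,xe^{\zeta}\bigr)d\tau .
\end{equation}

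For each $n\geq1$ take the interval of Stage iii which ends at the $n$-th peak and on which $v$ grows by $(h_n-h_{n-1})/10$, with $h_0\equiv0$. It exists because $v$ grows by $\ell_n/2+O(\lambda)$ between $\tau_2$ and $\tau_*$. Let $\eta=1$ on these intervals and $\eta=0$ elsewhere. Then
$$h_{n-1}/10\leq\zeta\leq h_n/10\qquad\text{in the $n$-th cycle.}$$

In that cycle $\int z\,d\tau\leq\exp(Ch_n^{2/3})$, and $h_{n-1}\sim h_n$. For large $n$ the first term in (\ref{len}) therefore contributes at most $e^{-h_n/20}$. On the interval with $\eta=1$ we have $|s|\leq h_n/10+O(\lambda)$, and (\ref{rs}) gives
$$u=2|s|-\ell_n+O(\lambda)\leq-\tfrac34h_n .$$
Its length is at most $T_-\leq C$, so the second term contributes at most $e^{-h_n/2}$. Since $h_n\geq n$, the integral converges.

This curve is piecewise null. Replace $\eta$ by a smooth function $\tilde\eta$ with $0<\tilde\eta<1$ and
$$\int_0^\infty|\tilde\eta-\eta|\,\bigl(|v'|+xe^\zeta\bigr)d\tau\leq1 .$$
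The new curve is timelike. Its $\zeta$ differs from the old one by at most 1, so (\ref{len}) is still finite. The curve is future-inextendible because $t\to\infty$, and $R$ is unbounded on it by (\ref{R}) and (\ref{law}). This proves Result 3.

\section{The size of the runaway set}

Each cycle offers roughly $e^\ell$ choices of $N_n$. We now show that it separates neighboring solutions by at most $e^{\ell+O(\lambda)}$. The agreement of these two exponents gives the full dimension.

\subsection{Linearized equations}

Let $\delta$ denote a solution of the linearized equations along the solution of Sec.3, and put
$$\|\delta\|=|\delta u|+|\delta v|+|\delta k|+|\delta v'|+|\delta j|+|\delta\psi| .$$

In {\bf Stages i and ii} we remove the rapid oscillation from $v''$ by using
$$\xi=v'+\frac J8\sin2\psi,\qquad \xi'=\frac{Jx}2-y^2+\frac J8\bigl(j'\sin2\psi+2\rho\cos2\psi\bigr).$$
In both stages $|k|,y,Jx\leq CG$, $z\leq CG^2$ and $J\leq\min(1,x)$. By (\ref{nu}), the derivatives of $\nu$ with respect to $u,j,\psi$ are $O(J)$. Put $f=|\delta\psi|$, $g=|\delta j|$ and
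$$d=|\delta u|+\frac{|\delta k|}G+\Bigl(\frac yG+\frac z{G^2}\Bigr)|\delta v|,\qquad D=|\delta u|+|\delta v|+\frac{|\delta k|+|\delta\xi|}G,$$
so that $d\leq CD$. Varying (\ref{eqs}), (\ref{polar}), (\ref{I}) and the formulas for $\xi$, we obtain $\delta u'=\delta k$ and
\begin{subequations}\label{var}
\begin{align}
&|\delta k'|\leq C(y^2+z)(|\delta u|+|\delta v|)+CyJ(f+g),\label{va}\\
&|\delta\psi'+j'\delta\psi|\leq C(x+G)d+CJ(f+g),\label{vb}\\
&|\delta I'|\leq CG^2(d+f+Jg)/x,\qquad |\delta I-\delta j|\leq CG(d+f)/x,\label{vc}\\
&|\delta\xi'|\leq CG^2d+CJxg+CGJ(f+g),\qquad |\delta v'-\delta\xi|\leq CJ(f+g).\label{vd}
\end{align}
\end{subequations}

We first treat Stage i and the part $r\geq\lambda$ of Stage ii. Put $X=x$ on the former interval and $X=x_1$ on the latter. Each interval has length at most $\Pi$. On each of them $X$ and $X/x$ are nondecreasing, and
$$y,z,J\leq e^{-\lambda},\qquad \Pi^{-1}\leq x\leq CX,\qquad JX\leq\Pi .$$
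Normalize $W=D+(f+x|\delta I|)/X$ to 1 at the start of the interval. Let $\overline W$ be its maximum on the interval, and put $U=1+e^{-\lambda}\overline W$. By (\ref{vc}), $f+g\leq\Pi X\overline W$. So $J(f+g)$ is bounded both by $\Pi\overline W$ and by $\Pi XU$. We integrate (\ref{var}) in order:
\begin{itemize}
\item (\ref{va}) gives $|\delta k'|\leq\Pi e^{-\lambda}\overline W$, and hence $d\leq\Pi U$;
\item (\ref{vb}), with the integrating factor $J\asymp e^{-\ell}$, gives $f\leq\Pi UX$;
\item (\ref{vc}) gives $|\delta I|+g\leq\Pi UX/x$;
\item (\ref{vd}) then gives $D\leq\Pi U$.
\end{itemize}
Thus $\overline W\leq\Pi(1+e^{-\lambda}\overline W)$, which implies $\overline W\leq2\Pi$.

The remaining part $r\leq\lambda$ of Stage ii has length $O(\lambda/G)$. There we use $\widetilde W=D+|\delta I|+Gf/x$. Since $x\geq G$ and $Jx\leq CG$, both $g$ and $Jf$ are at most $C\widetilde W$. Then (\ref{var}) gives $\widetilde W'\leq CG\widetilde W$, so $\widetilde W$ grows by at most $e^{C\lambda}$.

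On this part $x=x_1e^{O(\lambda)}$, so $\widetilde W$ and $W$ agree at its ends up to factors $e^{O(\lambda)}$. Also $W\leq e^{C\lambda}\|\delta\|$ at $\tau_0$, and $\|\delta\|\leq\Pi x_1W$ at $\tau_2$. Altogether,
\begin{equation}\label{lip2}
\|\delta(\tau_2)\|\leq e^{\ell+C\lambda}\|\delta(\tau_0)\| .
\end{equation}

In {\bf Stage iii} we use
$$Y=|\delta A|+|\delta s|+|\delta B|+|\delta r|,\qquad \Xi=e^{\ell/2}\bigl(|\delta\chi|+|\delta\chi'|\bigr).$$
The Jacobian matrix of $(A,s,B,r)\mapsto(v,v',w,w')$ has determinant 2 and entries at most $\Pi$ in modulus. At $\tau_2$ and $\tau_3$ both $x$ and $Je^\ell$ lie between $\Pi^{-1}$ and $\Pi$. So at these moments $Y+\Xi$ agrees with $\|\delta\|$ up to a factor $\Pi$.

Normalize $\|\delta(\tau_2)\|=1$, and let bars again denote maxima. The terms $P^2$ and $y\nu$ in (\ref{AB}) are of second order in $\chi$. They are at most $\Pi e^{-\ell}$, and their variations are at most $\Pi e^{-\ell}(Y+\Xi)$. The function $\delta\chi$ obeys an equation of the form (\ref{lin}) with a source bounded by $\Pi e^{-\ell/2}Y$. Hence
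$$\overline Y\leq\Pi+\Pi e^{-\ell}(\overline Y+\overline\Xi),\qquad \overline\Xi\leq\Pi(1+\overline Y),$$
and so $\overline Y+\overline\Xi\leq\Pi$.

The time of the peak varies by $-\delta s/s'$, and $|\psi'|\leq\Pi$. At the peak $x=e^{-\ell+O(\lambda)}$, and (\ref{forms}) gives $\sqrt{\cal E}\geq xe^{-\ell/2}/\Pi$. Therefore $|\delta\psi|\leq(|\delta P|+|\delta\chi'|)/\sqrt{\cal E}\leq e^{\ell+C\lambda}$ there. Combining these bounds with (\ref{lip2}), and writing $\Psi$ for the phase at the peak, we get
\begin{equation}\label{lip}
\|\delta(\tau_3)\|\leq e^{\ell+C\lambda}\|\delta(\tau_0)\|,\qquad |\delta\Psi|\leq e^{3\ell}\|\delta(\tau_0)\| .
\end{equation}

\subsection{Hausdorff dimension}

Fix a ray and a large $M$, on which constants may now depend. Carry out the construction of Sec.4.2 for all sequences of {\it even} integers satisfying (\ref{ex}), with $\Delta_n$ depending only on $N_1,\dots,N_n$. Each interval of level $n-1$ then contains at least $e^{n^2}$ intervals of level $n$. The values of $\Psi_n$ on any two of them differ by at least $\pi$.

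On the finitely many intervals of the first level, the variation with respect to $\varepsilon$ at the first entry is bounded. By (\ref{lip}) and (\ref{hl}), on every $\Delta_{n-1}$ with $n\geq2$,
$$\left|\frac{d\Psi_n}{d\varepsilon}\right|\leq C\exp\Bigl(3\ell_n+\sum_{i<n}\bigl(\ell_i+C\ell_i^{3/4}\bigr)\Bigr)\leq\exp\Bigl(\frac{n^3}3+Cn^{5/2}\Bigr).$$
Distinct intervals of level $n$ are therefore separated by at least $\Gamma_n=\exp(-n^3/3-Cn^{5/2})$.

Distribute a unit mass over the limit set by dividing it equally at each step. An interval of level $n$ gets mass at most $e^{-n^3/3}$. A set $S$ with $\Gamma_{n+1}\leq{\rm diam}\,S<\Gamma_n$ meets at most one such interval. So, for each $p<1$, every sufficiently small $S$ has mass at most $({\rm diam}\,S)^p$. By the mass distribution principle \cite{Falconer}, a set carrying such a measure has dimension at least $p$. Thus the runaway data on every ray have dimension 1.

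In the coordinates $(\varepsilon,\vartheta,w,w')$, which are smooth for $\varepsilon>0$, the rays form a three-parameter family of parallel segments. If a subset of $\mathbb R\times\mathbb R^3$ has zero $(p+3)$-dimensional Hausdorff measure, then almost all its sections by lines $\mathbb R\times\{{\rm point}\}$ have zero $p$-dimensional measure (\cite{Federer}, 2.10.25). For the runaway set this is impossible when $p<1$. We have proved the following.

\medskip\noindent{\bf Result 4.} {\it In every neighborhood of every LRS point of the four-dimensional space $\Sigma$, the runaway solutions form a set of Hausdorff dimension four.}

\section*{Conclusions}

We have continued the bounce of two almost equal scale factors, studied in \cite{ACGT}, through the recollapse and into the next contraction. The resulting cycle map (\ref{map}) holds for the exact equations with controlled errors. For every triaxial solution near an LRS one it gives the depths of the successive bounces, whose logarithms scale as increasing odd powers of $\ln(1/\varepsilon)$.

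For suitable initial data the process never stops. The maxima of the volume then tend to infinity and the minima tend to zero, without any production of entropy. The curvature is unbounded, and the spacetime has a scalar polynomial curvature singularity, although freely falling observers live forever. Near every LRS solution these data have full Hausdorff dimension. In particular, bounded oscillations cannot be restored by discarding countably many hypersurfaces of initial data.

We have not shown that runaway solutions have positive measure, and the b-incomplete curve is not claimed to have bounded acceleration. The periodic orbits found numerically in \cite{CRR} indicate that bounded solutions also exist. Whether the volume of a typical solution is bounded remains open.

\end{document}
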